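\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\Z{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\title{Solution-free sets of integers for almost all linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be a homogeneous linear equation in $k$ variables which is not translation-invariant. Outside a proportion of equations that is exponentially small in $k$, we determine the size of the largest $\LL$-free subset of $[n]$ up to an additive constant. For the same equations we prove the analogue of the Cameron--Erd\H{o}s conjecture, with an asymptotic formula for the number of $\LL$-free sets. We also show that a typical equation has $2^{\Theta(n/\sqrt k)}$ maximal $\LL$-free sets.

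For every $\LL$ we show that the maximum density is $1-\delta+O_k(\delta^2)$, for an explicit parameter $\delta$. The quadratic term is hard to compute. Hancock and Treglown asked for the maximum density for $px+qy=rz$ with $p\ge q\ge r$, and we prove that finding it is at least as hard as factoring a product of two primes.
\end{abstract}

\maketitle
\begin{center}MSC2020: 11B75, 11B30, 05C69.\end{center}

\section{Introduction}
How large can a subset of $[n]:=\{1,\dots,n\}$ be if it avoids the solutions of a given linear equation, and how many such subsets are there? These questions have mostly been studied for one family of equations at a time. Our aim is to answer them for a typical equation.

Let $\LL$ be the equation
$$a_1x_1+\dots+a_kx_k=0,$$
where the $a_i$ are non-zero integers with greatest common divisor $1$. Write $P$ for the sum of the positive coefficients and $-R$ for the sum of the negative ones, and put $s:=P-R$. The equation is \emph{translation-invariant} if $s=0$. We exclude this case, as well as the trivial case in which all coefficients have the same sign. So we may assume that $P>R>0$.

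A set is \emph{$\LL$-free} if it contains no $x_1,\dots,x_k$, distinct or not, which satisfy $\LL$. Let $\mu_\LL(n)$ be the largest size of an $\LL$-free subset of $[n]$, let $f(n,\LL)$ be the number of $\LL$-free subsets of $[n]$, and let $f_{\max}(n,\LL)$ be the number of these that are maximal under inclusion. In estimates as $n\to\infty$, implied constants may depend on $\LL$.

All three quantities are understood for $x+y=z$, where $\mu_\LL(n)=\lceil n/2\rceil$. Cameron and Erd\H{o}s~\cite{CE} conjectured that $f(n,\LL)=O(2^{n/2})$. Green~\cite{GCE} and Sapozhenko~\cite{sap} proved this, with an asymptotic formula depending on the parity of $n$. Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST} showed that $f_{\max}(n,\LL)=\Theta(2^{n/4})$.

\subsection{The size and the number of solution-free sets}
Let $\rho$ be the least positive integer that does not divide $s$. The interval $(Rn/P,n]$ and the residue class $\{x\in[n]:x\equiv 1 \bmod \rho\}$ are both $\LL$-free. Hence
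$$\mu_\LL(n)\ge\Lambda n,\qquad\text{where }\Lambda:=\max\{s/P,\ 1/\rho\}.$$
Ruzsa~\cite{ruzsa2} began the general study of $\mu_\LL(n)$ and asked whether intervals and periodic sets always account for the maximum density. They do not, as the three-variable examples in~\cite{baltz,hegarty} show. The density has been found only for special families of equations; see~\cite{baltz,HT1,HT2,hegarty}.

As for counting, Green~\cite{GR} proved that $f(n,\LL)=2^{\mu_\LL(n)+o(n)}$ when $k\ge3$, and Hegarty~\cite{hegarty2} proposed an extension of the Cameron--Erd\H{o}s conjecture to all such equations. Estimates that are sharp up to a constant factor are known for $px+qy=z$~\cite{HT1}. They are also known for wide ranges of equations with all coefficients $\pm1$, by work of Calkin and Taylor~\cite{CTa}, Calkin and Thomson~\cite{CTh}, Bilu~\cite{bilu}, Schoen~\cite{schoen} and Lev~\cite{lev1}.

Our main theorem allows arbitrary coefficients. The \emph{weight} of a set $J\subseteq[k]$ is $\sum_{j\in J}|a_j|$. Call $J$ \emph{generating} if
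$$\gcd(a_j:j\in J)=1\qquad\text{and}\qquad \sum_{j\in J}|a_j|\ge\max_{i\in[k]}|a_i|.$$
The \emph{rank} of $\LL$, or of $(a_1,\dots,a_k)$, is the largest number of pairwise disjoint generating sets.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following hold for every equation $\LL$ of rank $m$.
\begin{enumerate}[(i)]
\item $\Lambda n\le\mu_\LL(n)\le\max\{\Lambda,C/m\}\,n+O(1)$.
\item If $\Lambda\ge C/m$ then $f(n,\LL)=(c_n+o(1))2^{\Lambda n}$, where $c_n>0$ depends only on $\LL$ and on $n$ modulo $P\rho$. In particular $f(n,\LL)=\Theta(2^{\mu_\LL(n)})$.
\item If $1/\rho\ge C/m$ and $1/\rho>s/P$ then, for large $n$, we have $\mu_\LL(n)=\lceil n/\rho\rceil$ and every largest $\LL$-free set is a residue class modulo $\rho$.
\end{enumerate}
\end{thm}

The constant $C$ depends neither on the number of variables nor on the size of the coefficients. The threshold $C/m$ is best possible up to the value of $C$ (see Section~\ref{conc}).

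\subsection{Typical equations and the number of maximal solution-free sets}
The condition $\Lambda\ge C/m$ holds for almost every equation. The structure behind Theorem~\ref{main} also lets us count maximal sets. Hancock and Treglown~\cite{HT1,HT2} bounded $f_{\max}(n,\LL)$ for three-variable equations and for some longer ones. They raised the problem of comparing it with $f(n,\LL)$ when $k>3$.

\begin{thm}\label{random}
Choose $a_1,\dots,a_k$ independently and uniformly from $\{\pm1,\dots,\pm Q\}$, and change all signs if their sum is negative.
\begin{enumerate}[(i)]
\item There is an absolute constant $c>0$ such that, for all $k$ and $Q$, the following holds with probability at least $1-c^{-1}e^{-ck}$. Either $\LL$ is translation-invariant, or
$$\mu_\LL(n)=\Lambda n+O(1)\qquad\text{and}\qquad f(n,\LL)=(c_n+o(1))2^{\Lambda n},$$
with $c_n$ as in Theorem~\ref{main}.
\item For every $\eps>0$ there are $K$ and $k_0$ such that the following holds with probability at least $1-\eps$ whenever $Q\ge k\ge k_0$. For all large $n$,
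$$\mu_\LL(n)=\lceil n/\rho\rceil\ge n/K\qquad\text{and}\qquad 2^{n/(K\sqrt k)}\le f_{\max}(n,\LL)\le 2^{Kn/\sqrt k}.$$
\end{enumerate}
\end{thm}

For sum-free sets, $f_{\max}$ is roughly the square root of $f$. For a typical equation the two numbers have different origins. Residue classes determine $f$, whereas the exponent of $f_{\max}$ is comparable to the length of the much smaller interval $(Rn/P,n]$.

\subsection{Equations of small rank}
Theorem~\ref{main} says nothing when there are few variables. For $px+qy=rz$, Hancock and Treglown~\cite[Question~1]{HT2} asked when a largest $\LL$-free set is given by an interval or by the non-multiples of $\gcd(p,q)$. They showed that one of these is optimal if $p\ge q\ge r$ and $q\mid p$, and they posed the problem of settling the remaining cases with $p\ge q\ge r$.

We show that their dichotomy holds to first order for every equation, once the interval may start at different points in different residue classes. Put $d_i:=\gcd(a_j:j\ne i)$ and $d:=\max_i d_i$. Every solution has $d_i\mid x_i$, so the non-multiples of $d$ form an $\LL$-free set.

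Call an index $i$ \emph{heavy} if $a_i\ge R$ and \emph{light} otherwise. Let $r$ be the greatest common divisor of the light coefficients. Let $\tau$ be the least average value of a function $\theta:\Z_r\to[0,\infty)$ such that
\begin{equation}\label{LP}
\sum_{i\text{ heavy}}a_i\theta(j_i)\ge R\qquad\text{whenever}\qquad\sum_{i\text{ heavy}}a_ij_i\equiv0\pmod r .
\end{equation}
If there is no heavy index, put $\tau:=\infty$. For $\theta$ as in~\eqref{LP}, the set $\{x\in[n]:x>\theta(x\bmod r)\,n\}$ is $\LL$-free.

\begin{thm}\label{dense}
Let $\LL$ be any equation as above, and put $\delta:=\min\{\tau,1/d\}$.
\begin{enumerate}[(i)]
\item $(1-\delta)n-O(1)\le\mu_\LL(n)\le\big(1-\delta+\binom k2\delta^2\big)n+O(1)$.
\item If $\LL$ is $px+qy=rz$ with $p\ge q\ge r$ and $\tau\gcd(p,q)\le1-r/q$, then $\mu_\LL(n)=(1-\tau)n+O(1)$.
\end{enumerate}
\end{thm}

Our last result shows that the quadratic term is needed, and that it carries arithmetic information. Write $G(N):=\sum_{j=1}^N\gcd(j,N)$.

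\begin{thm}\label{hard}
Let $N\ge3$ be odd and put
$$u:=1+N^2(2N+1)(3N+1),\quad t:=1+uN^2(N+1),\quad a:=2Nt+1,\quad b:=a+N.$$
Let $\LL$ be $px+qy=rz$ with $p:=ta$, $q:=tuN^2$ and $r:=ub$. Then $p\ge q\ge r$ and
$$\mu_\LL(n)=\left(1-\frac1t+\frac{b-tN}{2at^2}\Big(1-\frac{G(N)}{N^2}\Big)\right)n+O(1).$$
\end{thm}

If $N=N_1N_2$ with $N_1,N_2$ distinct odd primes, then $G(N)=(2N_1-1)(2N_2-1)$, and this reveals $N_1+N_2$. Hence any formula for the density in the range $p\ge q\ge r$ that can be evaluated in polynomial time would factor such $N$ in polynomial time.

Section~\ref{tools} describes the structure of dense $\LL$-free sets. Theorems~\ref{main} and~\ref{random} are proved in Sections~\ref{large} and~\ref{maximal}, and Theorems~\ref{dense} and~\ref{hard} in Section~\ref{small}.

\section{Sumsets, containers and the main lemmas}\label{tools}

\subsection{Sumset and container theorems}
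Write $c\cdot B:=\{cx:x\in B\}$. Long intervals in iterated sumsets have been used before to count solution-free sets for equations with coefficients $\pm1$; see~\cite{bilu,lev1,schoen}. The following theorem of Bukh lets us use this idea for arbitrary coefficients, with no loss that depends on their size.

\begin{thm}[Bukh~\cite{bukh}]\label{bukh}
Let $c_1,\dots,c_j$ be integers with greatest common divisor $1$. Every finite set $B\subseteq\Z$ satisfies
$$|c_1\cdot B+\dots+c_j\cdot B|\ge(|c_1|+\dots+|c_j|)|B|-o(|B|),$$
where the error term depends only on $c_1,\dots,c_j$ and $|B|$.
\end{thm}

\begin{thm}[Lev~{\cite[Corollary~1]{lev2}}]\label{lev}
Let $h,l\ge1$ and $N\ge3$ be integers with $h\ge2\lceil(l-1)/(N-2)\rceil$. Let $B_1,\dots,B_h\subseteq[0,l]$ be sets of at least $N$ integers, none of which lies in an arithmetic progression of difference greater than $1$. Then $B_1+\dots+B_h$ contains $h(N-1)$ consecutive integers.
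\end{thm}

Sparse sets will be discarded using a consequence of Green's container and removal lemmas (see~\cite[Lemma~5]{HT2}).

\begin{lemma}[Green~\cite{GR}]\label{green}
Let $k\ge3$. There is a family of $2^{o(n)}$ subsets of $[n]$, each of size at most $\mu_\LL(n)+o(n)$, such that every $\LL$-free subset of $[n]$ lies in one of them.
\end{lemma}

\subsection{The main lemmas}
We first show that a sum of dilates of large rank has no gaps, except near its two ends.

\begin{lemma}\label{interval}
Let $c_1,\dots,c_k$ be non-zero integers of rank $m$, and put $W:=\sum_i|c_i|$. There is $n_0$ with the following property. Let $20/m\le\alpha\le1$, and let $B\subseteq\Z$ satisfy
$$\min B=0,\qquad\max B=\ell,\qquad\gcd B=1,\qquad|B|\ge\max\{\alpha\ell,n_0\}.$$
Put $\Sigma:=c_1\cdot B+\dots+c_k\cdot B$ and $K:=40W\ell/(\alpha m)$. Then $\Sigma$ contains every integer in $[\min\Sigma+K,\max\Sigma-K]$.
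\end{lemma}

\begin{proof}
Let $H:=\max_i|c_i|$ and $h:=2\lceil4/\alpha\rceil$, so that $h\le10/\alpha\le m/2$. Take disjoint generating sets $J_1,\dots,J_m$ in increasing order of weight, and let $w$ be the weight of $J_{\lceil m/2\rceil}$. Then $H\le w\le2W/m$. For each $i\le h$, move elements of $J_{m+1-i}$ into $J_i$ one at a time, until $J_i$ has weight at least $w$. Now $J_1,\dots,J_h$ are disjoint generating sets with weights in $[w,2w]$.

For $i\le h$, put $B_i:=\sum_{j\in J_i}c_j\cdot B$. This set lies in an interval of length $l:=2w\ell$. Its differences include all $c_jx$ with $j\in J_i$ and $x\in B$, so they have greatest common divisor $1$. If $n_0$ is large then Theorem~\ref{bukh} gives
$$|B_i|\ge w|B|/2+3\ge N:=\lceil\alpha w\ell/2\rceil+2.$$
Since $(l-1)/(N-2)\le4/\alpha$, Theorem~\ref{lev} applies to translates of the $B_i$. So $B_1+\dots+B_h$ contains a block $I$ of $h(N-1)\ge4w\ell\ge H\ell$ consecutive integers. The diameter of $B_1+\dots+B_h$ is at most $2hw\ell\le K$.

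For each index $j$ outside $J_1\cup\dots\cup J_h$, choose $x_j\in\{0,\ell\}$ to minimise $c_jx_j$. Then switch these $x_j$ to their other value, one at a time. Each switch moves the block $I+\sum_jc_jx_j\subseteq\Sigma$ up by at most $H\ell$, so the union of these blocks is an interval. It starts within $K$ of $\min\Sigma$ and ends within $K$ of $\max\Sigma$.
\end{proof}

Now fix an equation $\LL$ of rank $m$ and put $C_0:=10^5$. Call the residue class $j\bmod e$ \emph{free} if $e\nmid sj$. A free class is $\LL$-free and has modulus $e\ge\rho$. Let $\EE_n$ be the family of $\LL$-free sets $A\subseteq[n]$ that satisfy $|A|\ge C_0n/m$ and lie in no free class. If $\EE_n$ is non-empty then $m\ge C_0$.

For a set $A$ with $u:=\min A$, $v:=\max A$ and $\ell:=v-u$, define the \emph{excess} of $A$ to be $g:=\ell-sv/P$. Then
\begin{equation}\label{excess}
Pg=R\ell-su=Rv-Pu.
\end{equation}
For $x\in[u,v]$, define the \emph{cost} $\gamma_i(x)$ to be $|a_i|(x-u)$ if $a_i>0$ and $|a_i|(v-x)$ if $a_i<0$. By~\eqref{excess},
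\begin{equation}\label{cost}
(x_1,\dots,x_k)\text{ solves }\LL\iff\sum_i\gamma_i(x_i)=Pg.
\end{equation}
The next lemma says that a set of large excess must be thin or periodic near its ends.

\begin{lemma}\label{ends}
There is $g_0=g_0(\LL)$ such that, for large $n$, every $A\in\EE_n$ satisfies the following.
\begin{enumerate}[(i)]
\item $g<\ell/1000$.
\item If $g\ge g_0$ and $\ell':=\lceil50g\rceil$, then the set $T:=\{j\in[0,\ell']:u+j\in A\text{ and }v-j\in A\}$ has $|T|\le\ell'/8$ or $\gcd T\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $e:=\gcd(A-u)$ and $B:=(A-u)/e$. The class $u\bmod e$ is not free, so $su/e$ is an integer. As $A$ is $\LL$-free, $-su/e$ does not belong to $\Sigma:=\sum_ia_i\cdot B$.

Apply Lemma~\ref{interval} with $\alpha:=C_0/m$. We have $\min\Sigma=-R\ell/e$ and $\max\Sigma=P\ell/e$. Since $W\le2P$, we also have $K\le80P\ell/(C_0e)$. Thus $-su/e<0\le\max\Sigma-K$, and so $-su/e<\min\Sigma+K$. By~\eqref{excess} this gives $g<80\ell/C_0$.

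(ii) Suppose that $|T|>\ell'/8$ and $\gcd T=1$. Note that $0\in T$. If $g_0$ is large then $|T|\ge n_0$ and $6g\le\max T\le51g$. Apply Lemma~\ref{interval} to $T$, with coefficients $|a_i|$ and $\alpha:=1/8$. This time $\min\Sigma=0$, $\max\Sigma\ge6Pg$ and
$$K\le320\cdot2P\cdot51g/m\le Pg.$$
So the integer $Pg$ equals $\sum_i|a_i|j_i$ for some $j_i\in T$. Take $x_i:=u+j_i$ if $a_i>0$ and $x_i:=v-j_i$ if $a_i<0$. By~\eqref{cost} this is a solution in $A$, a contradiction.
\end{proof}

\begin{lemma}\label{count}
Every $A\in\EE_n$ has $|A|\le sn/P+O(1)$. The number of $A\in\EE_n$ with maximum $v$ and excess $g$ is $O(2^{sv/P-|g|})$. Consequently $|\EE_n|=O(2^{sn/P})$.
\end{lemma}

\begin{proof}
We may increase $g_0$ freely. The values $v$ and $g$ determine $u$ and $\ell=sv/P+g$. If $g<g_0$ then $|A|\le\ell+1$ and there are at most $2^\ell$ choices for $A$, which is enough.

Let $g\ge g_0$. By Lemma~\ref{ends}(i), the pairs $\{u+j,v-j\}$ with $0\le j\le\ell'$ are disjoint. By Lemma~\ref{ends}(ii), at least $\ell'/2$ of them are not contained in $A$. So $|A|\le\ell+1-25g\le sv/P$.

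Now choose a uniformly random set with minimum $u$ and maximum $v$. The events $j\in T$, for $1\le j\le\ell'$, are independent and each has probability $1/4$. Use Hoeffding's inequality for $|T|$ and a union bound over the values of $\gcd T$. The conclusion of Lemma~\ref{ends}(ii) then has probability at most
$$e^{-\ell'/32}+\ell'(3/4)^{\ell'/2}\le4^{-g}.$$
This leaves at most $2^\ell4^{-g}=2^{sv/P-g}$ sets.

For fixed $v$ the possible values of $g$ differ by integers. Summing over $g$ and then over $v\le n$ gives the last statement.
\end{proof}

\section{The size and the number of solution-free sets}\label{large}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C:=3C_0$ and let $n$ be large. Every $\LL$-free set $A\subseteq[n]$ is of at least one of the following types:
\begin{enumerate}[(a)]
\item $|A|<C_0n/m$;
\item $A$ lies in a free class of modulus $e$, where $\rho<e\le n$;
\item $A$ lies in a free class of modulus $\rho$;
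\item $A\in\EE_n$.
\end{enumerate}
Sets of type (b) have size at most $n/(\rho+1)+1$, and sets of type (c) have size at most $\lceil n/\rho\rceil$. By Lemma~\ref{count}, sets of type (d) have size at most $sn/P+O(1)$. Parts (i) and (iii) follow.

For (ii), suppose that $\Lambda\ge C/m$. Sets of type (a) have size at most $\Lambda n/3$. By (i) and Lemma~\ref{green}, their number is at most
$$2^{o(n)}\sum_{i\le\Lambda n/3}\binom{\Lambda n+o(n)}{i}\le2^{0.92\Lambda n}.$$
There are at most $n^22^{n/(\rho+1)+1}$ sets of type (b). Both counts are $o(2^{\Lambda n})$. The number of sets of type (c) is $c_n'2^{n/\rho}+O(1)$, where $c'_n>0$ depends only on $\LL$ and on $n$ modulo $\rho$. If $s/P<\Lambda$ then type (d) is negligible by Lemma~\ref{count}. Since types (c) and (d) are disjoint, it remains to estimate $|\EE_n|$ when $s/P=\Lambda$.

Fix integers $j\ge0$ and $\Delta$. Consider the sets with maximum $v=n-j$ and $Pg=\Delta$. By~\eqref{excess}, for large $n$ these exist exactly when $\Delta\equiv R(n-j)\pmod P$. There are then $2^{\ell-1}$ of them, where $\ell=(s(n-j)+\Delta)/P$.

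By~\eqref{cost}, whether such a set is $\LL$-free depends only on its elements within distance $|\Delta|$ of $u$ or $v$. So for large $n$ the proportion that are $\LL$-free is a number $\pi(\Delta)$ depending only on $\LL$ and $\Delta$. Clearly $\pi(\Delta)=1$ for $\Delta<0$. Also, all but $o(2^\ell)$ of these sets have size at least $\Lambda n/3$ and contain two consecutive integers, and every $\LL$-free set with these two properties lies in $\EE_n$.

Lemma~\ref{count} bounds the contribution of $(j,\Delta)$ to $2^{-sn/P}|\EE_n|$ by $O(2^{-(sj+|\Delta|)/P})$, which is summable. By dominated convergence,
$$2^{-sn/P}|\EE_n|=\frac12\sum_{j\ge0}\ \sum_{\Delta\equiv R(n-j)\bmod P}\pi(\Delta)2^{(\Delta-sj)/P}+o(1).$$
The double sum is positive and finite, and it depends on $n$ only modulo $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}(i)]
In this proof implied constants are absolute. The coefficients all have the same sign with probability $2^{1-k}$, so we may ignore this event.

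Form $\lfloor k/4\rfloor$ disjoint quadruples of indices. A quadruple is generating if its first two coefficients are coprime and its last two have absolute value at least $Q/2$. These events are independent for different quadruples. Each has probability at least $\frac14(1-\sum_{p\text{ prime}}p^{-2})\ge\frac18$. By Chernoff's bound, $m\ge k/64$ with probability $1-O(e^{-\Omega(k)})$.

Suppose that $m\ge k/64$, $s\ne0$ and $\Lambda<C/m$. Then $\rho>k/(64C)$, so $s$ is divisible by $D:=\operatorname{lcm}(1,\dots,\lfloor k/(64C)\rfloor)$. For large $k$ we have $D\ge e^{\Omega(k)}$. A non-zero multiple of $D$ can occur only if $kQ\ge D$. Conditioning on $a_1,\dots,a_{k-1}$ shows that every positive integer $D$ satisfies
\begin{equation}\label{div}
\mathbb P(D\mid s)\le\frac1D+\frac1{2Q}.
\end{equation}
When $kQ\ge D$ this is at most $(k+1)/D$. So the event under consideration has probability $O(e^{-\Omega(k)})$, and Theorem~\ref{main} completes the proof.
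\end{proof}

\section{The number of maximal solution-free sets}\label{maximal}

A maximal $\LL$-free set that lies in a free class must contain all elements of that class in $[n]$. So if $m\ge2C_0$ then Lemma~\ref{count} gives
\begin{equation}\label{upper}
f_{\max}(n,\LL)\le2^{\mathrm H(C_0/m)n}+O(2^{sn/P}),
\end{equation}
where $\mathrm H$ is the binary entropy function. For a lower bound we find an induced matching in a link graph, as was done for other equations in~\cite{BLST,HT1,HT2}. We arrange the graph so that only the few smallest coefficients affect it.

\begin{prop}\label{lower}
Let $k\ge3$, and order the coefficients so that $c_i:=|a_i|$ is non-decreasing. Call $i$ \emph{small} if $c_i\le4c_3$. Suppose that $R>2c_3$, that $c_3\le\kappa c_1$, that there are at most $\kappa$ small indices, and that $\gcd(c_i,c_j)\le\kappa$ for all distinct small $i,j$. Then for large $n$,
$$f_{\max}(n,\LL)\ge2^{sn/(1400\kappa^9P)}.$$
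\end{prop}

\begin{proof}
Put $D:=0.5(c_1+c_2)+0.4c_3$ and $e:=\gcd(c_1,c_2)$. Since $D<R$, we can choose multiples $u<z<v$ of $e$ in $[n]$ with
$$v=n-O(1),\qquad\ell:=v-u=\frac{sn}{P-D}+O(1),\qquad\gamma_3(z)=0.4c_3\ell+O(1).$$
By~\eqref{cost}, the solutions in $[u,v]$ are the tuples of total cost $P\ell-sv=D\ell+O(1)$.

Let $S:=\{u,v\}\cup\{z+1,\dots,z+c_1\}$. Translating $S$ by $j$ changes each of the $O(1)$ values of $\sum_i a_ix_i$ on $S^k$ by $sj$. So after decreasing $u,z,v$ by a common bounded multiple of $e$, we may assume that $S$ is $\LL$-free.

Only $O(1)$ integers $x$ create a solution in $S\cup\{x\}$. Indeed, the coefficients of the variables equal to $x$ have non-zero sum, since otherwise replacing $x$ by $u$ would give a solution in $S$. So $x$ is determined by the other variables. Let $B$ be the set of integers within $\ell/50$ of $(u+v)/2$, with these $O(1)$ values removed. Define a graph $\Gamma$ on $B$ by joining $x$ and $y$ if $S\cup\{x,y\}$ is not $\LL$-free.

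A variable $x_i\in B$ costs at least $0.48c_i\ell$. A variable $x_i\in S$ costs either $0$ or at least $0.39c_i\ell$. We have
$$0.48(c_1+c_2+c_3)>D,\qquad0.48(c_1+c_2)+0.78c_3>D,\qquad0.39\cdot4c_3>D.$$
These inequalities show, in turn, that every solution in $S\cup B$ has the following properties:
\begin{itemize}
\item at most two variables lie in $B$;
\item if two variables lie in $B$, then at most one other variable has non-zero cost;
\item every variable of non-zero cost has a small index.
\end{itemize}
In particular $S\cup Y$ is $\LL$-free for every independent set $Y$ in $\Gamma$.

We next bound the degree of a vertex $x$. An edge $xy$ comes from a solution with $x_i=x$, $x_j=y$ and $x_l\in S$, where $i,j,l$ are distinct small indices and all other variables have cost $0$. Given $x,i,j,l$, the value of $x_l$ determines $y$, and $a_lx_l$ is prescribed modulo $c_j$. Since $c_1\le c_j$, this leaves at most $\gcd(c_l,c_j)+2$ choices for $x_l\in S$. So the maximum degree of $\Gamma$ is at most $3\kappa^4$.

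To find edges, let $w\le c_1$ be a positive multiple of $e$. Put $x_3:=z+w$, and give each $x_i$ with $i\ge4$ its value of cost $0$. The equation becomes $a_1x_1+a_2x_2=\sigma_w$, where the $\sigma_w$ are distinct multiples of $e$. This line passes within $O(1)$ of the point $(\frac{u+v}2,\frac{u+v}2)$. As $c_1\le c_2$, it contains $e|B|/c_2-O(1)$ points of $B^2$. None of them has $x_1=x_2$, by the definition of $B$. There are $c_1/e$ choices of $w$, so $\Gamma$ has at least $c_1|B|/(2c_2)-O(1)\ge|B|/(3\kappa)$ edges.

A greedy choice now gives an induced matching of size at least
$$\frac{|B|}{3\kappa\cdot2(3\kappa^4)^2}\ge\frac{sn}{1400\kappa^9P}.$$
Choose one end of each matching edge, add $S$, and extend the result to a maximal $\LL$-free subset of $[n]$. Different choices give different maximal sets, because an $\LL$-free set containing $S$ cannot contain both ends of an edge.
\end{proof}

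\begin{proof}[Proof of Theorem~\ref{random}(ii)]
Let $M$ be an integer that is large in terms of $\eps$, and let $k$ be large in terms of $M$. Each of the following events fails with probability at most $\eps/4$.
\begin{enumerate}[(a)]
\item We have $m\ge k/64$, $s\neq0$ and $\rho\le M$. This follows from the proof of part (i), using~\eqref{div} with $D=M!$.
\item We have $P,R\ge kQ/8$ and $Q\sqrt k/M\le s\le MQ\sqrt k$. This follows from Chebyshev's inequality and the Berry--Esseen theorem.
\item We have $Q/(Mk)\le c_1\le c_3\le X$, where $X:=MQ/k\ge1$. Indeed, the expected number of $i$ with $|a_i|<Q/(Mk)$ is at most $1/M$. The number of $i$ with $|a_i|\le X$ is binomial with mean at least $M/2$.
\item At most $M^3$ coefficients have absolute value at most $4X$, and any two of them have greatest common divisor at most $M^3$. Indeed, the expected number of such coefficients is at most $4M$. The expected number of offending pairs is at most $k^2\sum_{e>M^3}(4X/(eQ))^2\le16/M$.
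\end{enumerate}
Suppose that all four events hold. Then $1/(M\sqrt k)\le s/P\le8M/\sqrt k$, so Theorem~\ref{main}(iii) applies. The upper bound on $f_{\max}(n,\LL)$ follows from~\eqref{upper}, since $\mathrm H(C_0/m)\le1/\sqrt k$ for large $k$. The lower bound follows from Proposition~\ref{lower} with $\kappa:=M^3$.
\end{proof}

\section{Equations of small rank}\label{small}

\subsection{A formula to first order}
We prove one inequality for each solution of $\LL$ in residue classes. We then average these inequalities, with weights taken from the dual of~\eqref{LP}.

\begin{proof}[Proof of Theorem~\ref{dense}]
The lower bounds come from the two constructions that precede the theorem. For the upper bounds, let $A\subseteq[n]$ be $\LL$-free and put $S:=[n]\setminus A$. Let $M:=r\prod_i|a_i|$ and $M_i:=M/|a_i|$. Put $n_i:=Rn/a_i$ if $i$ is heavy and $n_i:=n$ if $i$ is light, so that $|a_i|n_i\le Rn$ for all $i$. For a solution $\xi\in\Z_M^k$ of $\LL$ modulo $M$, define
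$$A_i:=\{x\in A:x\le n_i,\ x\equiv\xi_i\bmod M_i\},\qquad
\phi_i:=\frac{M_i}{n_i}\,\big|\{x\in S:x\le n_i,\ x\equiv\xi_i\bmod M_i\}\big|.$$
We claim that
\begin{equation}\label{phi}
\phi_1+\dots+\phi_k\ge1-O(1/n).
\end{equation}
This is clear if some $A_i$ is empty. Otherwise put $L:=\sum_{a_i>0}a_in_i$, and note that $L\ge Rn$. The sets $\sum_{a_i>0}a_i\cdot A_i$ and $\sum_{a_i<0}|a_i|\cdot A_i$ are disjoint subsets of $[1,L]$ that lie in the same class modulo $M$. Non-empty finite sets of integers satisfy $|U+V|\ge|U|+|V|-1$, so $\sum_i|A_i|\le L/M+O(1)$. Equivalently,
$$\sum_i(1-\phi_i)|a_i|n_i\le L+O(1).$$
Since $\sum_i|a_i|n_i=L+Rn$ and $|a_i|n_i\le Rn$, this proves~\eqref{phi}.

We now choose $\xi$ at random. If there is no heavy index, choose it uniformly. Otherwise, linear programming duality gives a random tuple $(j_i)_{i\text{ heavy}}$ satisfying the congruence in~\eqref{LP}, such that
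\begin{equation}\label{dual}
\sum_{i\text{ heavy}}\frac{ra_i}R\,\mathbb P(j_i=j)\le\frac1\tau\qquad\text{for all }j\in\Z_r.
\end{equation}
Given this tuple, choose $\xi$ uniformly among the solutions modulo $M$ with $\xi_i\equiv j_i\bmod r$ for all heavy $i$. The light coefficients generate $r\Z_M$, so the heavy $\xi_i$ are independent and uniform on their classes modulo $r$.

Let $t$ be the greatest common divisor of the heavy coefficients. Then $\sum_{i\text{ heavy}}a_i\xi_i$ is uniform on a coset of $tr\Z_M$. This sum is divisible by the coprime numbers $t$ and $r$, so the coset is $tr\Z_M$ itself, whatever the tuple. Hence the light variables are distributed as they are in a uniformly random solution. In particular each light $\xi_i$ is uniform on $d_i\Z_M$.

It follows that $\mathbb E\phi_i=\frac1n\sum_{x\in S}w_i(x)$, where
$$w_i(x):=\frac{ra_i}R\,\mathbb P(j_i\equiv x\bmod r)\,\mathbf 1[x\le n_i]\quad(i\text{ heavy}),\qquad w_i(x):=d_i\,\mathbf 1[d_i\mid x]\quad(i\text{ light}).$$
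If $i$ is light then $d_i$ is coprime to $r$ and to every other $d_j$. So for light $i$ and any $j\ne i$,
$$\sum_{x\in[n]}w_i(x)w_j(x)=n+O(1).$$

Consider the function $\delta\sum_{i\text{ heavy}}w_i$ together with the functions $\delta w_i$ for light $i$. By~\eqref{dual} and the definition of $\delta$, each takes values in $[0,1]$. Any numbers $y_i\in[0,1]$ satisfy $\sum_iy_i\le1+\sum_{i<j}y_iy_j$. Apply this to the values of these functions at each $x\in S$, and take expectations in~\eqref{phi}. We obtain
$$\delta n-O(1)\le\sum_{x\in S}\sum_i\delta w_i(x)\le|S|+\binom k2\delta^2n+O(1),$$
which proves (i).

For (ii), the indices $1,2$ are heavy and $d_3=t=\gcd(p,q)$. Let $\eta n$ be the largest element of $A_3$, with $\eta:=0$ if $A_3$ is empty. As in~\cite{HT2}, we use the pairs that form a solution with this element. There are $r\eta n/M+O(1)$ pairs of positive integers with $px+qy=r\eta n$, $x\equiv\xi_1\bmod M_1$ and $y\equiv\xi_2\bmod M_2$. Each pair meets $S$, so $\phi_1+\phi_2\ge\eta-O(1/n)$.

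Also, $S$ contains a proportion at least $1-\eta-O(1/n)$ of the integers in $(rn/q,n]$ that are congruent to $\xi_3$ modulo $M_3$. Adding these two bounds and taking expectations gives
$$n-O(1)\le\sum_{x\in S}\big(w_1(x)+w_2(x)+w_3'(x)\big),\qquad\text{where }w_3'(x):=\frac{t\,\mathbf 1[t\mid x,\ x>rn/q]}{1-r/q}.$$
The functions $w_1+w_2$ and $w_3'$ have disjoint supports, and both are at most $1/\tau$. Hence $|S|\ge\tau n-O(1)$.
\end{proof}

\subsection{Densities that encode factorisations}

\begin{proof}[Proof of Theorem~\ref{hard}]
Put $D:=N^2$. The numbers $a,b,t,u,D$ are pairwise coprime. To see this, note that the first four are congruent to $1$ modulo $N$ and that $b-a=N$. Moreover $(a,b)\equiv(1,N+1)\bmod t$ and $(t,a,b)\equiv(1,2N+1,3N+1)\bmod u$. We also have $a\ge uD$ and $tD\ge b$, so $p\ge q\ge r$.

Every solution has $u\mid x$ and $t\mid z$, and the equation can be written as
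$$ax/u+Dy=bz/t.$$
Put $K:=bn/t$. An \emph{$x$-point} is a positive multiple $x$ of $u$ with $ax/u\le K$, and its \emph{position} is $ax/u$. A \emph{$z$-point} is a multiple $z$ of $t$ in $[n]$, and its position is $bz/t$. An integer may be a point of both kinds, and then it has two positions. The \emph{label} of a point is its position modulo $D$. Since $p,q\ge r$, the solutions in $[n]$ correspond exactly to the pairs consisting of an $x$-point and a $z$-point with the same label, in which the $x$-point has the smaller position.

Given thresholds $c=(c_\beta)_{\beta\in\Z_D}$ in $[0,K]$, let $S_c$ be the union over all $\beta$ of
\begin{itemize}
\item the $x$-points of label $\beta$ and position at most $c_\beta$;
\item the $z$-points of label $\beta$ and position greater than $c_\beta$.
\end{itemize}
Then $[n]\setminus S_c$ is $\LL$-free. We show that a set of this form is optimal, and then we find the best thresholds.

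\medskip
\noindent\emph{Step 1: if $A$ is $\LL$-free and $S:=[n]\setminus A$, then $|S|\ge|S_c|-O(1)$ for some $c$.}

Let $S'$ be the set of elements of $S$ that are divisible by neither $t$ nor $u$. Fix a label $\beta$, and sort its points into classes according to their position modulo $abtuD$. There are $btu$ classes $U$ of $x$-points and $atu$ classes $V$ of $z$-points.

Index the classes in order by $i\in\Z_{btu}$ and $j\in\Z_{atu}$. The values of $y$ arising from a pair $(U,V)$ then lie in the residue class $y_0+bj-ai$ modulo $abtu$, where $y_0$ is fixed. Let $e(U,V)$ be the number of elements of $S'$ in this residue class. Each residue class arises from exactly $tu$ pairs, so
\begin{equation}\label{sum}
\sum_{U,V}e(U,V)=tu|S'|.
\end{equation}
Call $(U,V)$ \emph{good} if its values of $y$ are divisible by neither $t$ nor $u$. For each fixed $U$, and for each fixed $V$, the proportion of pairs that are not good is at most $1/t+1/u\le1/20$.

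Let $m_U$ be the least position in $A\cap U$, with $m_U:=K$ if this set is empty. Let $M_V$ be the greatest position in $A\cap V$, with $M_V:=0$ if this set is empty. Suppose that $(U,V)$ is good. Then at most $e(U,V)$ points of $A\cap U$ have position below $M_V$, since each of them forces a different value of $y$ into $S'$. Likewise, at most $e(U,V)$ points of $A\cap V$ have position above $m_U$.

Let $c_\beta$ be the $\lceil atu/4\rceil$-th largest of the $M_V$, and let $c'_\beta$ be the $\lceil btu/4\rceil$-th smallest of the $m_U$. Every $U$ forms a good pair with at least $atu/5$ classes $V$ that have $M_V\ge c_\beta$. Averaging over these $V$ and using~\eqref{sum}, we see that $A$ contains at most $5|S'|/a$ of the $x$-points with label $\beta$ and position below $c_\beta$. In the same way, $A$ contains at most $5|S'|/b$ of the $z$-points with label $\beta$ and position above $c'_\beta$.

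Over all labels, these exceptional points number at most $10D|S'|/a\le|S'|$. Add them to $S\setminus S'$ to obtain a set $S^*$ with $|S^*|\le|S|$. Within label $\beta$, the set $S^*$ contains all $x$-points of position below $c_\beta$ and all $z$-points of position above $c'_\beta$.

At least three quarters of the $U$ have $m_U\ge c'_\beta$, and at least three quarters of the $V$ have $M_V\le c_\beta$. In these classes, $S^*$ contains every point whose position lies in $(c_\beta,c'_\beta)$. An $x$-point with such a position lies outside $S_c$ unless it is a multiple of $t$. So, with $E:=\sum_\beta\max\{c'_\beta-c_\beta,0\}$,
$$|S_c\setminus S^*|\le\frac14\cdot\frac E{bD}+O(1)\qquad\text{and}\qquad|S^*\setminus S_c|\ge\Big(\frac34-\frac1t\Big)\frac E{aD}-O(1).$$
Since $a<b$, it follows that $|S|\ge|S^*|\ge|S_c|-O(1)$.

\medskip
\noindent\emph{Step 2: minimising $|S_c|$.}

The integer $tuw$ has position $pw$ as an $x$-point and position $rw$ as a $z$-point. Since $t\equiv u\equiv1\bmod D$ and $a\equiv1\bmod N$, we have $r\equiv gp\bmod D$, where $g:=1+N$. By inclusion--exclusion, $|S_c|=F(c)+O(1)$, where
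$$F(c):=\frac1D\sum_{\beta\in\Z_D}\left(\frac{c_\beta}a+\frac{K-c_\beta}b-\max\Big\{\frac{c_\beta}p-\frac{c_{g\beta}}r,\,0\Big\}\right).$$
This function is concave, so it attains its minimum at a vertex of $[0,K]^D$. At a vertex, let $B:=\{\beta:c_\beta=K\}$ and $\partial B:=\{\beta\in B:g\beta\notin B\}$. Since $p\ge r$,
$$F(c)=\frac nt+\frac KD\left(\frac{N|B|}{ab}-\frac{|\partial B|}{ta}\right)\ge\frac nt-\frac{n(b-tN)}{at^2}\cdot\frac{|\partial B|}D,$$
with equality if $B=\partial B$. Note that $b-tN>0$.

We have $g^j\beta=\beta+jN\beta$ in $\Z_D$. So the orbit of $\beta$ under multiplication by $g$ has length $N/\gcd(\beta,N)$, which is odd, and the number of orbits is $\sum_{\beta\in\Z_D}\gcd(\beta,N)/N=G(N)$. An orbit of length $h$ contains at most $(h-1)/2$ elements of $\partial B$. Taking $(h-1)/2$ alternate elements from each orbit attains this bound with $B=\partial B$. Hence the minimum of $F$ is the right-hand side above with $|\partial B|=(D-G(N))/2$, and the theorem follows.
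\end{proof}

For these equations $\delta=1/t$. Indeed $d=t$, and averaging~\eqref{LP} over the pairs with $u\nmid j_2$ gives $\tau\ge r/(pu)>1/t$. Since $G(N)\le5N^2/9$ and $b-tN\ge a/2$, the density in Theorem~\ref{hard} is at least $1-\delta+\delta^2/9$. So the quadratic term in Theorem~\ref{dense}(i) cannot be removed.

\section{Concluding remarks}\label{conc}
The term $C/m$ in Theorem~\ref{main} has the correct order. Fix $m=2j+1$, let $J$ be large and put $Q:=J!-1$. The equation
$$\sum_{i=1}^{j+1}x_i-\sum_{i=1}^jy_i+Q\Big(\sum_{i=1}^{J+1}z_i-\sum_{i=1}^Jw_i\Big)=0$$
has rank $m$ and $s=J!$, so $\Lambda\to0$ as $J\to\infty$. However, the integers whose least non-negative residue modulo $Q$ is at distance less than $Q/(2m)$ from $Q/2$ form a solution-free set. Its density is at least $1/m-1/Q$.

The conclusion $f(n,\LL)=\Theta(2^{\mu_\LL(n)})$ does not extend to all equations either. For $3x+3y=2z$ we have $\mu_\LL(n)=\lceil2n/3\rceil$ by~\cite{HT2,hegarty}. For each integer $c$ with $1\le c\le n/3$, the set $\{x\in(c,n]:3\nmid x\text{ or }x\le3c\}$ is solution-free and has exactly this size. Counting the subsets with least element $c+1$ gives $f(n,\LL)\ge\lfloor n/3\rfloor2^{\mu_\LL(n)-1}$.

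\begin{ques}
Is $f(n,\LL)\le n^{O(1)}2^{\mu_\LL(n)}$ for every homogeneous equation in at least three variables that is not translation-invariant?
\end{ques}

Finally, we have not determined the density for every equation $px+qy=rz$ with $p\ge q\ge r$. Theorem~\ref{hard} makes an efficient formula unlikely, but a structural description may still exist.

\begin{ques}
For $px+qy=rz$ with $p\ge q\ge r$, does $\mu_\LL(n)/n$ always tend to a rational number?
\end{ques}

\end{document}
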